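\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumitem}
\numberwithin{equation}{section}

\newcommand\tRR{\widetilde{\mathbb R}}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\Id{\mathrm{Id}}
\newcommand\dD{\mathrm d}
\newcommand\eD{\mathrm e}
\newcommand\iD{\mathrm i}
\newcommand\tin{\mathrm{in}}
\newcommand\tout{\mathrm{out}}
\newcommand\tson{\mathrm{son}}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Tr{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of linear damping for roll waves]
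{A short proof of linear damping estimates for periodic roll waves
of hyperbolic balance laws of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues and Zumbrun proved that, for discontinuous periodic waves of
$n\times n$ hyperbolic balance laws with $n\leq6$, high-frequency spectral
stability implies a linear damping estimate. Their proof constructs an energy
with dissipative boundary terms, and depends on a matrix scaling lemma that
fails for larger systems. We give a short proof that needs neither ingredient.
The traces of the solution at the shocks satisfy a difference equation in time,
and the spectral assumption allows one to invert this equation by the
Paley--Wiener theorem. A rough energy estimate then suffices. The argument
applies to every $n$, and so answers, at the linear level, a question of
Rodrigues and Zumbrun.
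\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

The purpose of this note is to give a short proof of the linear damping
estimate of Rodrigues and Zumbrun \cite{RZ} for roll waves, that is, for
periodic traveling waves with one shock per period, of a system of balance laws
\begin{equation}\label{blaw}
\d_t(f_0(W))+\d_x(f(W))=R(W),\qquad W\in\R^n.
\end{equation}
The model case is the Saint-Venant system for water flowing down an incline,
whose roll waves were studied spectrally in \cite{JNRYZ}.

A damping estimate bounds a high Sobolev norm of a perturbation by an
exponentially fading memory of its initial value, of the forcing and of a low
norm. It serves to recover derivatives in stability proofs; see
\cite{FR,Z,Bae} for recent work on fronts. For roll waves, the high-frequency
dynamics is governed by a real matrix $B$ of size $n-1$, defined in \eqref{B}
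below. The main result of \cite{RZ}, Proposition~4.4, gives a damping estimate
when
\begin{equation}\label{sat}
\inf_S\|SBS^{-1}\|<1,
\end{equation}
and, if $n\leq 6$, under the high-frequency spectral stability condition
\begin{equation}\label{rat}
\mu(B):=\max_U\rho(UB)<1.
\end{equation}
Here $S$ ranges over positive diagonal matrices, $U$ over unitary diagonal
matrices, $\|\cdot\|$ is the Euclidean operator norm and $\rho$ the spectral
radius.

The bound on $n$ comes from a lemma stating that \eqref{rat} implies
\eqref{sat} for real matrices of size at most five. In control theory $\mu(B)$
is a structured singular value \cite{Do,PD}, and this lemma was obtained by
Coron, Bastin and d'Andr\'ea-Novel \cite{CBA} and, through low-rank solutions
of semidefinite programs, by Troeng \cite{Tr}. Both papers show that it fails
in size six. Thus Troeng's argument shortens the algebraic half of \cite{RZ},
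but leaves in place the energy construction and the restriction on $n$. It is
asked in \cite[Section~5]{RZ} whether another method gives damping when
\eqref{rat} holds and \eqref{sat} does not.

We show in Theorem~\ref{main} that \emph{\eqref{rat} implies the damping
estimate of \cite{RZ} for every $n$}, with the same norms and the same
regularity threshold. Since \eqref{sat} trivially implies \eqref{rat}, this
contains both cases treated in \cite{RZ}. The scaling lemma is not used.

Our tools are classical. The reduction of hyperbolic boundary problems to
difference equations is familiar in control theory (see for instance
\cite{CN}), where \eqref{rat} is known as the Hale--Silkowski criterion
\cite[Chapter~9]{HV}. On a bounded interval without characteristic points,
off-diagonal source terms are known not to affect high-frequency growth
\cite{NRL,Li}. Closest in aim is the work of Zumbrun \cite{Z}, who derives
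damping estimates from bounds in the time-frequency variable. That work
assumes that the wave has no characteristic point, which excludes roll waves.
We avoid the difficulty by transforming only the traces at the shocks, so that
the singular resolvent equation never appears.

\subsection{Reader's guide}

One characteristic speed of a roll wave, that of the \emph{sonic} mode,
vanishes inside each periodic cell. The other $n-1$ modes are \emph{transverse}
and cross the cell in finite time. A change of unknown decouples all modes
inside the cell at top order. It rests on the commutator identity behind the
Kawashima compensators of \cite{FR,RZ}.

{\bf The sonic mode.} This mode leaves the cell at both ends. As in
\cite{DR,RZ}, a weighted energy estimate controls it, together with its traces,
once enough derivatives have been taken. We use a single rough formula for the
weights of all modes.

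{\bf Transverse modes.} For these, the energy estimate leaves a boundary term
of the wrong sign where they enter the cell. In \cite{RZ} the weights are tuned
so that outgoing terms absorb it, and this is what requires \eqref{sat}. We do
not try to absorb it. A signal arriving at a shock is scattered, crosses a
cell, and arrives at a neighboring shock after a fixed delay. The arriving
traces $q$ therefore satisfy $q=VBq+\text{(controlled terms)}$, with $V$ a
diagonal matrix of shifts, and this equation bounds them directly.

\subsection{Plan of the paper}

Section~\ref{s:lemma} treats the difference equation. Section~\ref{s:general}
contains the statement and proof of the damping estimate, and
Section~\ref{s:disc} discusses its scope. Appendix~\ref{s:app}, on which
nothing else depends, proves that \eqref{rat} implies \eqref{sat} when
$n\leq6$, so that this side assertion of \cite[Proposition~4.4]{RZ} is covered
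as well.

\section{A lemma on difference equations}\label{s:lemma}

Fix $B\in\cM_d(\C)$, a period $X>0$, delays $\tau_i>0$ and signs
$\epsilon_i=\pm1$, $1\leq i\leq d$. Write $|q|_t$ for the norm of
$L^2(0,t;\ell^2(\Z;\C^d))$. Extending $q$ by zero to negative times, set
\[
(Vq)_i(j,t):=q_i(j-\epsilon_i,t-\tau_i),
\]
so that $|Vq|_t\leq|q|_t$. Under the transform
$\widehat q(\lambda,\xi)=\sum_j\int_0^\infty
\eD^{-\lambda t-\iD\xi jX}q(j,t)\,\dD t$, the operator $VB$ becomes
multiplication by
\[
B_{\lambda,\xi}:=\diag\big(\eD^{-\lambda\tau_i-\iD\epsilon_i\xi X}\big)\,B.
\]
The only spectral information we shall need is
\begin{equation}\label{gap}
\inf_{\Re\lambda\geq0,\ \xi\in\R}|\det(\Id-B_{\lambda,\xi})|>0.
\end{equation}

\begin{lemma}\label{lem}
\begin{enumerate}
\item There holds \eqref{sat} $\Rightarrow$ \eqref{rat} $\Rightarrow$
\eqref{gap}.
\item Under \eqref{gap} there is $M$ such that, for all $t>0$ and all $q$ with
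$|q|_t<\infty$,
\[
|q|_t\leq M\,|q-VBq|_t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first implication follows from
$\rho(UB)=\rho(USBS^{-1})\leq\|SBS^{-1}\|$. For the second, let $\Delta$ be
diagonal with $\|\Delta\|\leq1$. The maximum principle in each entry of
$\Delta$ gives $|\Tr(\Delta B)^m|\leq\max_U|\Tr(UB)^m|\leq d\,\mu(B)^m$. Hence
\begin{equation}\label{polydisc}
\rho(\Delta B)=\limsup_{m\to\infty}|\Tr(\Delta B)^m|^{1/m}\leq\mu(B),
\end{equation}
the equality being Hadamard's formula for the series
$\sum_m\zeta^m\Tr(\Delta B)^m=\sum_\nu(1-\nu\zeta)^{-1}$, where $\nu$ runs over
the eigenvalues of $\Delta B$. Under \eqref{rat}, the infimum in \eqref{gap} is
thus at least $(1-\mu(B))^d$.

(2) We use the Paley--Wiener theorem \cite[Section~1.8]{ABHN}: for a Hilbert
space $H$, the Laplace transform is an isometry from $L^2(\R_+;H)$ onto the
space of holomorphic $h:\{\Re\lambda>0\}\to H$ with finite squared norm
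$\sup_{a>0}\frac1{2\pi}\int_\R\|h(a+\iD\omega)\|^2\dD\omega$. We take for $H$
the space $\ell^2(\Z;\C^d)$, identified with $L^2$ in $\xi$ by Fourier series.

Let $g=q-VBq$ on $(0,t)$ and $g=0$ afterwards. By \eqref{gap} and Cramer's
rule, $(\Id-B_{\lambda,\xi})^{-1}$ is holomorphic in $\Re\lambda>0$ and bounded
there by some $M$, uniformly in $\xi$. So
$(\Id-B_{\lambda,\xi})^{-1}\widehat g$ is the transform of some
$p\in L^2(\R_+;H)$ of norm at most $M|g|_t$, and $p-VBp=g$. On $(0,t)$ we then
have $q-p=(VB)^m(q-p)$ for all $m$. The right side vanishes once
$m\min_i\tau_i>t$, so $q=p$ on $(0,t)$.
\end{proof}

\section{General systems}\label{s:general}

\subsection{Setting and spectral condition}

Let $f_0$, $f$, $R$ be smooth. Let $\bar W$ be the profile of a traveling wave
of \eqref{blaw} with speed $c$ and period $X$, smooth on $(0,X)$ up to the
endpoints, with shocks on $X\Z$. Put
\[
A_0=\dD f_0(\bar W),\qquad A=\dD f(\bar W)-cA_0,\qquad E=\dD R(\bar W).
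\]
Sobolev norms are taken on $\tRR=\R\setminus X\Z$, and
$[h]=h(jX^+)-h(jX^-)$. The linearized problem, for a perturbation $w$ and shock
displacements $y=(y_j)_{j\in\Z}$, is
\begin{align}
A_0\d_tw+\d_x(Aw)-Ew&=F\qquad\text{on }\tRR,\label{lin}\\
\d_ty\,[f_0(\bar W)]-y\,[R(\bar W)]+[Aw]&=G\qquad\text{on }X\Z.\label{jump}
\end{align}
Written out, the structural assumptions of \cite[Section~4]{RZ} are as follows.
\begin{enumerate}[label=(\roman*)]
\item \emph{Strict hyperbolicity.} On $[0,X]$, $A_0$ is invertible and
$A_0^{-1}A$ has real simple eigenvalues. Thus
$T^{-1}A_0^{-1}AT=\alpha=\diag(\alpha_1,\dots,\alpha_n)$ for a smooth real
matrix $T$, with columns $T_i$, which we extend periodically.
\item \emph{Lax shocks and one sonic point.} For $i<n$, $\alpha_i$ does not
vanish on $[0,X]$; call $\epsilon_i$ its sign. The speed $\alpha_n$ vanishes at
a single point $x_s$, with $0<x_s<X$ and $\alpha_n'(x_s)>0$.
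\item \emph{Lopatinsky condition.} The vectors $(AT_i)(0^{\epsilon_i})$, $i<n$,
and $[f_0(\bar W)]$ form a basis of $\R^n$. Here $0^{\pm1}$ stands for $0^\pm$.
\end{enumerate}

For $u=T^{-1}w$, equation \eqref{lin} becomes
\begin{equation}\label{diag}
\d_tu+\alpha\,\d_xu+(\gamma+\beta)u=\widetilde F:=(A_0T)^{-1}F,
\end{equation}
where $\gamma=\diag(\gamma_i)$ and $\beta$ are the diagonal and off-diagonal
parts of $(A_0T)^{-1}((AT)'-ET)$. We sort the traces of a function
$h:\tRR\to\R^n$ into transverse ones entering a cell, transverse ones leaving a
cell, and sonic ones:
\[
h^\tin(j)=\big(\epsilon_ih_i(jX^{\epsilon_i})\big)_{i<n},\qquad
h^\tout(j)=\big(\epsilon_ih_i(jX^{-\epsilon_i})\big)_{i<n},\qquad
h^\tson(j)=\big(h_n(jX^\pm)\big).
\]
A mode $i<n$ contributes
$(AT_i)(0^{\epsilon_i})u_i^\tin-(AT_i)(0^{-\epsilon_i})u_i^\tout$ to $[Aw]$.
Expanding \eqref{jump} in the basis of (iii) therefore gives
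\begin{equation}\label{bc}
u^\tin=Cu^\tout+L_1(u^\tson,y,G),\qquad
\d_ty=L_2(u^\tout,u^\tson,y,G),
\end{equation}
where $L_1$, $L_2$ are constant linear maps and $C\in\cM_{n-1}(\R)$ is defined
by $(AT_l)(0^{-\epsilon_l})=\sum_{i<n}C_{il}(AT_i)(0^{\epsilon_i})$ modulo
$[f_0(\bar W)]$. We use Section~\ref{s:lemma} with $d=n-1$ and
\begin{equation}\label{B}
\tau_i=\int_0^X\frac{\dD x}{|\alpha_i|},\qquad
\Gamma=\diag\Big(\eD^{-\int_0^X\gamma_i/|\alpha_i|}\Big)_{i<n},\qquad
B=\Gamma C.
\end{equation}
The matrices $C$, $B$ and $B_{\lambda,\xi}$ are then those of
\cite[Section~4.1]{RZ}.

\begin{remark}
Up to a nonvanishing factor, $\det(\Id-B_{\lambda,\xi})$ is the leading part of
the Evans--Lopatinsky determinant at high frequency. The spectral gap condition
in \cite[Lemma~4.2(1)]{RZ} bounds it from below only for large $|\lambda|$, but
it still implies \eqref{gap}. Indeed, Dirichlet's approximation theorem gives
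$\omega_m\to\infty$ with $\eD^{\iD\omega_m\tau_i}\to1$ for all $i$, so that
$B_{\lambda+\iD\omega_m,\xi}\to B_{\lambda,\xi}$. No rational independence of
the $\tau_i$ is needed.
\end{remark}

\subsection{Linear damping estimate}

\begin{theorem}\label{main}
Let $n$ be arbitrary. Assume {\rm(i)--(iii)} and any one of \eqref{sat},
\eqref{rat}, \eqref{gap}. Let $k$ be a positive integer such that
\begin{equation}\label{kreg}
k>\frac12-\frac{\gamma_n(x_s)}{\alpha_n'(x_s)}.
\end{equation}
There are $\theta,M>0$, independent of $T_0$, such that every solution
$(w,y)\in C^0([0,T_0];H^k\times\ell^2)$ of \eqref{lin}--\eqref{jump} satisfies
\[
\|w(t)\|_{H^k}^2\leq M\eD^{-\theta t}\|w(0)\|_{H^k}^2
+M\int_0^t\eD^{-\theta(t-s)}\cD(s)\,\dD s,\qquad 0\leq t\leq T_0,
\]
where
\[
\cD:=\sum_{l=0}^{k-1}\|\d_t^lF\|_{H^{k-l}}^2
+\sum_{l=0}^k\|\d_t^lG\|_{\ell^2}^2+\|w\|_{L^2}^2+\|y\|_{\ell^2}^2.
\]
\end{theorem}

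\begin{proof}
By Lemma~\ref{lem}(1), \eqref{gap} holds. We may assume that $\cD$ is
integrable on $(0,t)$. Set $\cN=\|u\|_{H^k}^2$, and measure lower order terms
by $\cR=(\|u\|_{H^{k-1}}\|u\|_{H^k}+\cD)^{1/2}$. The main point is to prove
\begin{equation}\label{goal}
\cN(t)+\int_0^t\cN\ \lesssim\ Q:=\cN(0)+\int_0^t\cR^2.
\end{equation}
Implicit constants never depend on $t$ or on the solution.

Convolution in time preserves the equations on $[\delta,t-\delta]$, and
\eqref{goal} passes to the limit when the mollifier and then $\delta$ are
removed. So we may take $u$, $y$, $F$, $G$ smooth in time. Then \eqref{diag}
gives $\alpha\d_xu\in H^k$, so each $u_i$ is $H^{k+1}$ away from the zeros of
$\alpha_i$. In particular $\d_x^ku$ has traces in $\ell^2$, continuous in time.

\smallskip
\emph{Cross-terms.} Let $K_{il}=\beta_{il}/(\alpha_i-\alpha_l)$ for $i\neq l$
and $K_{ii}=0$, so that $\alpha K-K\alpha=\beta$. By \eqref{diag}, up to terms
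that are $\cO(\cR)$ in $L^2$,
\begin{align*}
(\d_t+\alpha\d_x)\,\d_x^ku&=-(\gamma+k\alpha'+\beta)\,\d_x^ku,\\
(\d_t+\alpha\d_x)(K\d_x^{k-1}u)&=(\alpha K-K\alpha)\,\d_x^ku.
\end{align*}
Hence $z:=\d_x^ku+K\d_x^{k-1}u$ solves the diagonal system
\begin{equation}\label{z}
\d_tz+\alpha\,\d_xz+(\gamma+k\alpha')z=r,\qquad \|r\|_{L^2}\lesssim\cR.
\end{equation}

\smallskip
\emph{A rough energy estimate.} For $1\leq i\leq n$, let
$\Omega_i(x)=\exp(-\Lambda\int_0^x\alpha_i)$ on $(0,X)$, extended periodically.
Then
\[
\d_t(\Omega_iz_i^2)+\d_x(\alpha_i\Omega_iz_i^2)
+\big(2\gamma_i+(2k-1)\alpha_i'+\Lambda\alpha_i^2\big)\Omega_iz_i^2
=2\Omega_iz_ir_i.
\]
By \eqref{kreg}, $2\gamma_i+(2k-1)\alpha_i'$ is positive wherever $\alpha_i$
vanishes. We can therefore fix $\Lambda$ so large that the coefficient in
parentheses is positive on $[0,X]$ for every $i$. Integrate over
$\tRR\times(0,t)$ and apply Young's inequality to the right side. Sonic points
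contribute no flux, because $z_n\in L^2$ forces $\liminf|\alpha_n|z_n^2=0$ on
each side of them. For $i=n$ the fluxes at both ends of a cell have the good
sign, and for $i<n$ only the entering one has the bad sign. Thus
\begin{equation}\label{rough}
|z^\tson|_t^2\lesssim Q,\qquad\qquad
\|z(t)\|_{L^2}^2+\int_0^t\|z\|_{L^2}^2\lesssim Q+|z^\tin|_t^2.
\end{equation}
To bound $z^\tin$ we follow $v:=(-\alpha)^kz$ across a shock and across a cell.

\smallskip
\emph{Across a shock.} By induction from \eqref{diag},
$\d_t^lu-(-\alpha)^l\d_x^lu$ is a linear combination, with smooth periodic
coefficients, of the $\d_x^mu$ with $m<l$ and the $\d_t^a\d_x^b\widetilde F$
with $a+b<l$. The trace inequality
$\sum_j|h(jX^\pm)|^2\lesssim\|h\|_{L^2}\|h\|_{H^1}$ then shows that the traces
of $\d_t^lu$, $l<k$, and of $\d_t^ku-v$ are $\cO(\cR)$ in $\ell^2$. The second
equation of \eqref{bc} and its time derivatives give successively
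$\|\d_t^ly\|_{\ell^2}\lesssim\cR$ for $l=1,\dots,k$. Differentiating the first
equation $k$ times, we get
\begin{equation}\label{shock}
|v^\tin-Cv^\tout|_t^2\lesssim|z^\tson|_t^2+\int_0^t\cR^2\lesssim Q.
\end{equation}

\smallskip
\emph{Across a cell.} By \eqref{z},
$\d_tv+\alpha\d_xv+\gamma v=(-\alpha)^kr$. Fix $i<n$ and $j\in\Z$. Let
$\chi(s)$, $0\leq s\leq\tau_i$, be the solution of $\chi'=\alpha_i(\chi)$ that
crosses the cell from $(j-\epsilon_i)X$ to $jX$. The function
$\zeta(s,\cdot)=\epsilon_i\,\eD^{\int_0^s\gamma_i(\chi)}v_i(\chi(s),\cdot)$
satisfies
\[
\zeta(0,\cdot)=v_i^\tin(j-\epsilon_i,\cdot),\qquad
\Gamma_{ii}\,\zeta(\tau_i,\cdot)=v_i^\tout(j,\cdot),\qquad
(\d_t+\d_s)\zeta=\varrho,
\]
with $|\varrho(s,\cdot)|\lesssim|r_i(\chi(s),\cdot)|$. So for almost every
$t'\in(0,t)$,
\[
\zeta(\tau_i,t')-\mathbf 1_{t'>\tau_i}\,\zeta(0,t'-\tau_i)
=\mathbf 1_{t'<\tau_i}\,\zeta(\tau_i-t',0)
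+\int_0^{\min(\tau_i,t')}\varrho(\tau_i-\sigma,t'-\sigma)\,\dD\sigma.
\]
Square this, use the Cauchy--Schwarz inequality on the last integral (whose
length is at most $\tau_i$), integrate in $t'$, and sum over $i$ and $j$. Since
$|\chi'|$ is bounded below, the result is
\begin{equation}\label{cell}
|v^\tout-V\Gamma v^\tin|_t^2
\lesssim\|z(0)\|_{L^2}^2+\int_0^t\|r\|_{L^2}^2\lesssim Q.
\end{equation}

\smallskip
\emph{Closing the estimate.} As $B=\Gamma C$, \eqref{shock} and \eqref{cell}
give $|v^\tout-VBv^\tout|_t^2\lesssim Q$. By Lemma~\ref{lem}(2),
$|v^\tout|_t^2\lesssim Q$, and then by \eqref{shock},
$|z^\tin|_t^2\lesssim|v^\tin|_t^2\lesssim Q$. Now \eqref{rough} yields
\[
\|z(t)\|_{L^2}^2+\int_0^t\|z\|_{L^2}^2\lesssim Q.
\]
The same bound holds for $u$, because $\|u\|_{L^2}^2\lesssim\cR^2$ and, by
\eqref{diag},
$\frac{\dD}{\dD t}\|u\|_{L^2}^2\lesssim
\|u\|_{L^2}(\|u\|_{H^1}+\|F\|_{L^2})\lesssim\cR^2$. Finally
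$\cN\lesssim\|z\|_{L^2}^2+\|u\|_{L^2}^2$ by the interpolation inequality
\begin{equation}\label{interp}
\|u\|_{H^{k-1}}\leq\eta\|u\|_{H^k}+M_\eta\|u\|_{L^2},\qquad\eta>0.
\end{equation}
This proves \eqref{goal}.

\smallskip
\emph{Exponential rate.} By \eqref{interp},
$\cR^2\leq2\eta\,\cN+M'_\eta\cD$, so taking $\eta$ small we may replace $\cR^2$
by $\cD$ in \eqref{goal}. The initial time is arbitrary, so for some $M>0$
\[
\cN(t)+\int_s^t\cN\leq M\cN(s)+M\int_s^t\cD,\qquad0\leq s\leq t.
\]
We conclude in the spirit of Datko \cite{Da}. Integrate in $s\in[0,t]$ against
the measure $\delta_0+\theta\eD^{\theta s}\dD s$, which gives mass
$\eD^{\theta s}$ to $[0,s]$:
\[
\eD^{\theta t}\cN(t)+\int_0^t\eD^{\theta s}\cN(s)\,\dD s
\leq M\cN(0)+M\theta\int_0^t\eD^{\theta s}\cN(s)\,\dD s
+M\int_0^t\eD^{\theta s}\cD(s)\,\dD s.
\]
For $\theta=1/M$ the two integrals of $\cN$ cancel. Since $\cN$ is equivalent
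to $\|w\|_{H^k}^2$, the theorem follows.
\end{proof}

\subsection{The Saint-Venant equations}

For Saint-Venant roll waves, $n=2$ and $\alpha_1<0$, and both (i)--(iii) and
\eqref{kreg} with $k=1$ hold; see \cite{JNRYZ} and \cite[Section~3]{RZ}. The
matrix $B$ is the number $I=C\exp\int_0^X\gamma_1/\alpha_1$, the high-frequency
stability index of \cite{JNRYZ}. Each of \eqref{sat}, \eqref{rat}, \eqref{gap}
reads $I^2<1$, which is the form in which the index condition is used in
\cite{RZ}. Lemma~\ref{lem}(2) reduces to the triangle inequality, and
Theorem~\ref{main} gives the $H^1$ estimate of \cite[Proposition~3.2]{RZ}.

\section{Discussion and open problems}\label{s:disc}

Theorem~\ref{main} shows that the gap between \eqref{sat} and \eqref{rat},
which exists for real matrices of size six and higher \cite{CBA,Tr}, is no
obstruction to linear damping. It only obstructs proofs by diagonal energies.

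The longer proof of \cite{RZ} does have a by-product that ours lacks. Under
\eqref{sat} it provides an explicit local energy obeying a differential
inequality, and such an energy is well suited to quasilinear perturbations. In
a nonlinear problem the delays $\tau_i$ would depend on time and on the cell,
and Lemma~\ref{lem} would not apply as it stands. Like the estimate of
\cite{RZ}, ours is linear. We leave open whether \eqref{rat} alone implies a
nonlinear damping estimate when $n\geq7$.

\appendix

\section{Equivalence of the two matrix conditions in low dimension}
\label{s:app}

The following fact is known \cite{Do,CBA,Tr,RZ}. We prove it by convex duality,
as in \cite{MSF}, and by Barvinok's rank reduction \cite{Ba}, whose use for
this purpose is due to Troeng \cite{Tr}. Applying both directly to $B$ avoids
the preliminary reduction to an optimally scaled matrix made in \cite{Tr}.

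\begin{proposition}
If $B\in\cM_d(\R)$ with $d\leq5$, or $B\in\cM_d(\C)$ with $d\leq3$, then
\eqref{rat} implies \eqref{sat}.
\end{proposition}

\begin{proof}
Suppose that \eqref{sat} fails. Let $\cP$ be the compact convex set of positive
semidefinite matrices of trace one, real symmetric or Hermitian according to
the case. Let $\Phi(P)\in\R^d$ be the diagonal of $BPB^*-P$. Then $\Phi(\cP)$
meets the closed orthant $\R_+^d$. Otherwise, separation would give
$\sigma\in\R_+^d$ with $\sigma\cdot\Phi<0$ on $\cP$, and by compactness we
could take all $\sigma_i>0$. With $S^2=\diag(\sigma_i)$ and $P=xx^*$, this says
that $|SBx|<|Sx|$ for all unit vectors $x$, which gives \eqref{sat}.

Choose $P\in\cP$ of least rank $r$ such that $\Phi(P)\in\R_+^d$, and
$e\in\R_+^d\setminus\{0\}$ such that $\Phi(P)\in\R_+e$. The self-adjoint
matrices $H$ with range in that of $P$ form a real space of dimension
$r(r+1)/2$, respectively $r^2$. If this dimension exceeded $d$, some such
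$H\neq0$ would satisfy the $d$ linear conditions $\Tr H=0$, $\Phi(H)\in\R e$.
The line $P+\R H$ would meet $\cP$ in a segment through $P$ whose endpoints
have rank less than $r$. As $\Phi$ maps this segment affinely into $\R e$, it
would map one endpoint into $\R_+e$, contradicting the choice of $r$.

Hence $r\leq2$ in the real case, where we write $P=aa^T+bb^T$ and
$x=a+\iD b$, and $r=1$ in the complex case, where we write $P=xx^*$. In both
cases $x\neq0$ and $|(Bx)_i|^2-|x_i|^2=\Phi(P)_i\geq0$ for all $i$. So
$x=\Delta Bx$ for a diagonal $\Delta$ with $\|\Delta\|\leq1$, and
\eqref{polydisc} gives $\mu(B)\geq1$.
\end{proof}

\end{document}
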